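\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Recovering abelian varieties]{Recovering abelian varieties from representations of the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an irreducible representation of $GSp_{2g}$ of dimension greater than one. We show that an abelian variety of dimension $g$ over a number field is determined, up to geometric isogeny, by the composite of its $\ell$-adic representation with $R$, unless $g=4^m>1$ and the highest weight of $R$ is $(1,1,0,\dots,0)$ or $(g-1,\dots,1,0)$. Likewise $H^k$, for $0<k<2g$, determines the variety unless $g=4^m>1$ and $k=2$ or $2g-2$. All these exceptions occur, and we describe the pairs of varieties that cause them. Nothing is assumed about endomorphisms or monodromy. The same results hold for rational Hodge structures.
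\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with absolute Galois group $G_K$, and let $A$ be an abelian variety of dimension $g$ over $K$. After a polarization is chosen, the action on $H^1(A_{\bar K},\Q_\ell)$ is a homomorphism
\[\rho_A:G_K\to GSp_{2g}(\Q_\ell).\]
For an algebraic representation $R$ of $GSp_{2g}$ over $\Q$, put $R(A)=R\circ\rho_A$. For a complex abelian variety, $R(A)$ will mean the rational Hodge structure obtained from $H^1(A,\Q)$ in the same way. The groups $H^k(A)$ are of this form, and so are the fibres of the standard local systems on the moduli space of abelian varieties. By the theorems of Faltings and of Riemann, $H^1(A)$ determines $A$ up to isogeny.

\begin{question}\label{question}
For which $R$ does $R(A)$, or its character at a large set of Frobenius elements, determine $A$ up to geometric isogeny? When it does not, how are two varieties $A$, $B$ with $R(A)\simeq R(B)$ related?
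\end{question}

Rajan \cite{Ra2} posed this problem for general $\ell$-adic representations. For abelian varieties he treated tensor and symmetric powers, and general $R$ when the image of $\rho_A$ is Zariski dense in $GSp_{2g}$ \cite[Corollary 6.4]{Ra2}. He left exterior powers as an open question, with applications to geometry in view \cite[\S5.4]{Ra2}. For $H^2$ of an abelian surface there is Shioda's Torelli theorem \cite{Sh}. For arbitrary representations of a torus, the question on exterior powers is Moser's problem of recovering a multiset from its $k$-fold sums. Selfridge and Straus \cite{SS} solved it for $k=2$. For larger $k$ it has sporadic exceptions, and no classification seems to be known; see \cite{Fo}.

In this paper we answer Question \ref{question} for all abelian varieties, when $R$ is any irreducible representation of dimension greater than one or any exterior power $\Lambda^k$ with $0<k<2g$. We prove that \emph{$R(A)$ determines $A$ up to geometric isogeny, unless $g=4^m$ with $m\geq1$ and $R$ is $\Lambda^2$, $\Lambda^{2g-2}$, or irreducible of highest weight}
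\[(1,1,0,\dots,0)\qquad\text{\emph{or}}\qquad(g-1,g-2,\dots,1,0)\]
(Theorem \ref{main}). If the monodromy group of $R(A)$ is connected, the traces on any set of places of positive upper density suffice. In the excluded cases the statement is false, and it fails exactly when the weights of $A$ and $B$ are those of the two half-spin representations of $Spin_{4m+4}$ (Theorem \ref{sharp}). For instance, a simple abelian fourfold can have the same $H^2$ as a product of four elliptic curves. For reducible $R$ having a highest weight, such as an arbitrary Schur functor of $H^1$, we obtain recovery whenever $4\nmid g$ and in many other cases (Corollary \ref{general}), but not a complete list of exceptions.

The proof has two steps. Hodge cocharacters place the weights of $A$ and $B$ at the vertices of a cube. By following the leading term of the character as the ordering of the vertices changes, we show that a counterexample must distribute these weights evenly. We then use irreducibility. Restriction to Levi subgroups and a differential equation for the character reduce the problem to a few equations in integers, which we solve.

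The half-spin multisets, and the method of comparing power sums, go back to \cite{SS}. Lombardo \cite{Lo} used the half-spin factors of Kuga--Satake varieties in constructing non-isogenous varieties with the same division fields. For the second exceptional weight, compare the spin lifting of $H^2$ in Patrikis \cite[\S4.3]{Pa}. The local argument in Lemma \ref{casimir} is borrowed from the theory of the Korteweg--de Vries equation \cite{AMM,DG}.

\section{Preliminaries}

\begin{notation}
Dominant weights of $Sp_{2g}$ are partitions $\lambda=(\lambda_1\geq\dots\geq\lambda_g\geq0)$. The nonzero entries are called rows, and $|\lambda|=\sum\lambda_i$. We write $R_\lambda$ for the irreducible representation, or any extension of it to $GSp_{2g}$, and $\chi_\lambda$ for its character on $Sp_{2g}$. Put $\delta=(g-1,\dots,1,0)$. A representation $R$, possibly reducible, \emph{has highest weight} $\lambda$ if $\lambda$ is a weight of $Sp_{2g}$ in $R$ and all the weights lie in the convex hull of the Weyl orbit of $\lambda$. For $GL_h$, the symbol $S_\lambda$ denotes both the irreducible representation and its character.

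Let $\cA=\{\pm a_1,\dots,\pm a_g\}$ be a symmetric multiset in a real vector space $E$. For a character $\chi$ of $Sp_{2g}$, put $\chi(\cA)=\chi(e^{a_1},\dots,e^{a_g})$. This lies in the integral domain $\Z[E]$, and we also regard it as a function on $E^*$. We define $f(X)$ similarly for a character $f$ of $GL_h$ and a multiset $X$ of size $h$.
\end{notation}

For $x\in E^*$, the \emph{leading part at $x$} of an element of $\Z[E]$ is the sum of its terms $e^w$ with $w(x)$ maximal. Arrange that $a_1(x)\geq\dots\geq a_g(x)\geq0$. The distinct positive values define blocks $Z_1,Z_2,\dots$ of $\cA$, of sizes $h_1,h_2,\dots$. Let $Z_0$ consist of the $2h_0$ elements of $\cA$ vanishing at $x$. If $\chi$ is the character of $R$, the leading part of $\chi(\cA)$ is given by the top eigenspace $R^x$ of $x$. This is a module for $L=\prod GL_{h_i}\times Sp_{2h_0}$. If $R$ has highest weight $\lambda$, the weights of $R^x$ lie in the convex hull of the orbit of $\lambda$ under the Weyl group of $L$. If $R=R_\lambda$, then $R^x$ is irreducible and the leading part is
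\begin{equation}\label{face}
S_{\lambda^{(1)}}(Z_1)\,S_{\lambda^{(2)}}(Z_2)\cdots\chi_{\lambda^{(0)}}(Z_0),
\end{equation}
where $\lambda=(\lambda^{(1)},\lambda^{(2)},\dots,\lambda^{(0)})$ is cut into segments of lengths $h_1,h_2,\dots,h_0$.

Let $U$ be a representation of $GL_h$ with character $f$. Expand $f(e^{y_1},\dots,e^{y_h})/\dim U$ in the power sums $p_1,\dots,p_h$ of the $y_i$. For $2\leq r\leq h$, let $\iota_r(U)$ be the coefficient of $p_r/r!$. Then $\iota_r$ is additive on tensor products, $\dim U\cdot\iota_r(U)$ is additive on direct sums, and $\iota_r(U^*)=(-1)^r\iota_r(U)$. For $V=\C^h$ we have $\iota_r(V)=1/h$ and $\dim({\rm Sym}^2V)\,\iota_3({\rm Sym}^2V)=h+4$.

Let $l_1,\dots,l_h$ be the numbers $\lambda_i-i$, translated to have sum zero. We will use the classical formulas
\begin{equation}\label{index}
\iota_2(S_\lambda)=\frac{\sum l_i^2-(h^3-h)/12}{h^2-1},\qquad
\iota_3(S_\lambda)=\frac{2h\sum l_i^3}{(h^2-1)(h^2-4)}.
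\end{equation}
They follow from Weyl's formula. Indeed the part of degree $r$ in $y$ of $\det(e^{l_iy_j})/\prod_{i<j}(l_i-l_j)(y_i-y_j)$ is symmetric and homogeneous of degree $r$ in $l$. For $r=2,3$ it is therefore proportional to $\sum l_i^r$, and the trivial and standard representations fix the constants.

\section{Strong multiplicity one and Hodge cocharacters}

We recall two arithmetic results.

\begin{theorem}[Rajan {\cite{Ra1}, \cite[Theorem 3.1]{Ra2}}]\label{smo}
Let $\rho_1,\rho_2$ be semisimple, finitely ramified $\ell$-adic representations of $G_K$ of the same dimension. Let $c$ be the number of connected components of the Zariski closure of $\rho_1(G_K)$. If their Frobenius traces agree on a set of places of upper density greater than $1-1/c$, then $\rho_1$ and $\rho_2$ are isomorphic on an open subgroup of $G_K$.
\end{theorem}

Let $A,B$ be polarized abelian varieties of dimension $g$. Over a number field, let $G$ be the identity component of the Zariski closure of the image of $\rho_A\times\rho_B$. Over $\C$, let $G$ be the Mumford--Tate group of $A\times B$. In both cases extend scalars to an algebraically closed field. The group $G$ acts on $H^1(A)$ and $H^1(B)$ by symplectic similitudes with a common multiplier $\nu$.

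\begin{theorem}\label{pink}
The group $G$ is reductive and contains the scalars. It is generated by cocharacters whose weights on $H^1(A)\oplus H^1(B)$ lie in $\{0,1\}$. The $G$-modules $H^1(A)$ and $H^1(B)$ are isomorphic if and only if $A$ and $B$ are geometrically isogenous.
\end{theorem}

Over $\C$ this is standard, the cocharacters being the conjugates of the Hodge cocharacter. Over number fields, the assertion on scalars is due to Bogomolov \cite{Bo}, that on cocharacters to Pink \cite[Theorem 5.10]{Pi}, and the rest to Faltings \cite{Fa}.

Let $T$ be a maximal torus of $G$ and $T_1=(T\cap\ker\nu)^0$. The \emph{weights of the pair} $A,B$ are the symmetric multisets $\cA,\cB$ of weights of $T_1$ on $H^1(A)$ and $H^1(B)$, taken in $E=X^*(T_1)\otimes\R$. Thus $A$ and $B$ are geometrically isogenous if and only if $\cA=\cB$.

\begin{definition}
A pair $\cA,\cB$ of symmetric multisets of size $2g$ in $E$ is \emph{cubical} if $E^*$ is spanned by linear forms that take only the values $\pm1$ on $\cA\cup\cB$.
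\end{definition}

\begin{lemma}\label{cubical}
The weights of a pair of abelian varieties form a cubical pair.
\end{lemma}

\begin{proof}
The span of the cocharacters $\mu$ of $T$ with weights in $\{0,1\}$ is stable under the Weyl group. By Theorem \ref{pink} it projects nontrivially to each simple factor of $G$, so it contains all the coroots. It also maps onto the cocharacter space of the abelianization of $G$. Hence it is the whole cocharacter space of $T$.

Let $\zeta$ be the scalar cocharacter. The cocharacters $2\mu-\langle\nu,\mu\rangle\zeta$ then span the cocharacter space of $T_1$. If $\langle\nu,\mu\rangle$ is $0$ or $2$, then $\mu$ is $0$ or $\zeta$ and contributes nothing. Otherwise we get $2\mu-\zeta$, which has weights $\pm1$.
\end{proof}

\section{Recovering weights}

Let $R$ have highest weight $\lambda\neq0$ and character $\chi$. In this section $\cA,\cB$ is a cubical pair with
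\begin{equation}\label{hyp}
\chi(\cA)=\chi(\cB),\qquad\cA\neq\cB.
\end{equation}
Put $Q_r=\{\pm1\}^r$ and $\ep(v)=v_1\cdots v_r$. Choose as few as possible of the forms with values $\pm1$, say $d+1$ of them, such that the images of $\cA$ and $\cB$ in $Q_{d+1}$ differ. These images still satisfy \eqref{hyp}. Let $a(v),b(v)$ be their multiplicities. By minimality $a-b$ has sum zero on each edge, so $a-b=c\ep$ with $c\neq0$. Since $a$ and $b$ are even functions, $d$ is odd. Define the \emph{mass} of $v\in Q_d$ by
\[n(v)=a(v,1)+a(v,-1)=b(v,1)+b(v,-1).\]
Then $n(v)=n(-v)\geq|c|>0$, and the total mass is $2g$.

Call $x\in\R^d$ generic if the heights $\langle x,v\rangle$, $v\in Q_d$, are distinct. List the vertices by decreasing height, and cut $\{1,\dots,2g\}$ into consecutive intervals $I_v(x)$ of lengths $n(v)$. For a real sequence $\mu=(\mu_1,\dots,\mu_g)$, extended by zeros, put
\[\Phi_\mu(x)=\sum_{v\in Q_d}\frac{\ep(v)}{n(v)}\sum_{i\in I_v(x)}\mu_i .\]

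\begin{lemma}\label{linear}
$\Phi_\lambda(x)=0$ for every generic $x$.
\end{lemma}

\begin{proof}
Take leading parts at $(x,0)$. For both multisets the Levi subgroup is the product of the $GL_{n(v)}$ over the vertices of positive height. The weights of the top eigenspace are permuted by its Weyl group, and have the same sum as $\lambda$ on each $I_v$. So their mean is constant on $I_v$, equal to the mean $\bar\lambda_v$ of $\lambda$ there. The mean of the last coordinate of the exponents in the leading part of $\chi(\cA)$ is therefore $\sum_v\bar\lambda_v\,(a(v,1)-a(v,-1))$. Subtracting the same expression for $\cB$ gives $2c\,\Phi_\lambda(x)=0$.
\end{proof}

\begin{proposition}\label{walls}
Let $\mu\neq0$ have last nonzero entry $\mu_k$, and suppose $\Phi_\mu(x)=0$ for all generic $x$. Assume that $\mu$ is a partition, or that all masses equal $1$. Then $d\geq3$, all masses have the same value $n$, and
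\begin{equation}\label{range}
n<k\leq3n\qquad\text{or}\qquad g-3n<k\leq g-n.
\end{equation}
\end{proposition}

\begin{proof}
Label a vertex by the set $W$ of its negative coordinates. The vertices are then listed by increasing $x(W)=\sum_{i\in W}x_i$. Let $J=\{2,\dots,d\}$. By permuting coordinates and changing their signs, we may let any coordinate play the role of $1$ and any vertex the role of $J$.

The subsets of $J$ have total mass $g$. For generic $x'\in\R_{>0}^J$, list these subsets alone and assign them intervals as above. Let $U=U(x')$ be the one whose interval contains $k$. We claim that
\begin{equation}\label{odd}
|U|\text{ is odd},\qquad n(U)=n(\{1\})=n(J).
\end{equation}
Fix $x'$ and let $x_1$ decrease through the value $x'(U)$. The adjacent vertices $U$ and $\{1\}$ change places. The earlier vertices do not move, and the intervals of the later ones lie beyond $k$. The sum of $\mu$ over the interval of $U$ falls by $\sum_{i\in I_U}(\mu_i-\mu_{i+n(\{1\})})$, and that over the interval of $\{1\}$ rises by the same amount. Under either assumption on $\mu$ this amount is nonzero. Hence $\ep(U)/n(U)=\ep(\{1\})/n(\{1\})$. As $\{1\}$ and $J$ are opposite vertices, \eqref{odd} follows.

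In particular $d\geq3$. Since $\emptyset$ and $J$ have even size, $n(\emptyset)<k\leq g-n(J)$. Let $n$ and $n'$ be the least and the greatest mass. As the vertex $J$ is arbitrary,
\begin{equation}\label{ends}
n'<k\leq g-n'.
\end{equation}

Now take $J$ to have mass $n$. Call $W\subset J$ \emph{early} or \emph{late} at $x'$ if it strictly precedes or follows $U(x')$. We claim that a set $W$ which never equals $U(x')$ is always early or always late. No three vertices of a cube are collinear, so along a general path of $x'$ the list changes only by disjoint transpositions of neighbours. If $W$ passed from early to late, it would be exchanged with a set whose interval contains $k$ both before and after. With $N$ the mass preceding the two, \eqref{odd} would give $N+n(W)<k\leq N+n$, which is impossible.

The claim applies to all sets of even size. Two incomparable sets can be listed in either order, so two incomparable even sets are both early or both late. Distinct two-element sets are incomparable, and each even set other than $\emptyset$ and $J$ is incomparable with one of them. This leaves two cases.

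(I) All even sets other than $\emptyset$ are late. We include $d=3$ here. Then $U(x')$ is always a singleton. A singleton $\{i\}\subset J$ is not late when $x_i$ is the smallest coordinate, and not early when it is the largest. So it equals $U(x')$ for some $x'$, and $n(\{i\})=n$. A list beginning $\emptyset,\{2\},\{3\},\{2,3\}$ shows that $k\leq n'+2n$.

(II) $d\geq5$, and all even sets other than $J$ are early. The same argument, applied to complements in $J$, gives $n(J\setminus\{i\})=n$ for all $i\in J$, and $k>g-3n$.

The same case occurs for all choices of the first coordinate and of the vertex $J$ of mass $n$. Indeed (II) and \eqref{ends} give $n'<3n$ and $k>g-3n\geq13n$, whereas (I) would then give $k<5n$. In case (II), the set of vertices of mass $n$ is thus stable under changing any one coordinate. In case (I) it is stable under changing any two, because the vertex opposite to $\{i\}$ differs from $J$ in coordinates $1$ and $i$. It is also stable under $v\mapsto-v$, and $d$ is odd. In both cases it is all of $Q_d$. Hence $n'=n$, and \eqref{range} follows.
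\end{proof}

Given $n$ and distinct integers $a,b\in[0,n]$, let $X_r$ be the multiset on $Q_r$ with multiplicity $a$ where $\ep=1$ and $n-a$ where $\ep=-1$. Define $Y_r$ in the same way with $b$.

\begin{theorem}\label{uniform}
Assume \eqref{hyp}, and let $k$ be the number of rows of $\lambda$. Then $g=2^{d-1}n$ with $d\geq3$ odd, $k$ satisfies \eqref{range}, and a linear map carries $\cA,\cB$ to $X_{d+1},Y_{d+1}$ for some $a\neq b$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{linear} and Proposition \ref{walls} with each of the $d+1$ coordinates in turn taken as the last. The multiplicities at the two ends of every edge of $Q_{d+1}$ then add up to $n$, so they depend only on $\ep$.
\end{proof}

\section{Irreducible representations and exterior powers}

Fix $n,a,b$ as above, and identify $v\in Q_r$ with the linear form $\sum v_it_i$. For odd $d\geq3$ and $g=2^{d-1}n$, call $\lambda$ a \emph{solution of order $d$} if $\chi_\lambda(X_{d+1})=\chi_\lambda(Y_{d+1})$. Lemma \ref{linear} and Proposition \ref{walls} apply to every nonzero solution.

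We will use two observations repeatedly. First, when $0<x_1\ll x_2\ll\cdots$, the vertices of $Q_d$ come in consecutive pairs of opposite sign, and the signs begin $+,-,-,+$. So if $\Phi_\mu=0$ and $\mu_i=0$ for $i>3n$, then
\begin{equation}\label{lex}
\mu_1+\dots+\mu_n=\mu_{n+1}+\dots+\mu_{3n}.
\end{equation}

Second, $X_r$ and $Y_r$ have the same power sums in degrees below $r$, and $p_r(X_r)-p_r(Y_r)=2^rr!\,(a-b)\,t_1\cdots t_r$. So if $f$ is the character of $U$, then
\begin{equation}\label{detect}
f(X_r)/f(Y_r)=1+2^r(a-b)\,\iota_r(U)\,t_1\cdots t_r+\text{higher terms}.
\end{equation}
The fibre of $X_{d+1}$ over $w\in Q_{d+1-r}$ is $X_r$ if $\ep(w)=1$. If $\ep(w)=-1$ the two multiplicities are exchanged, which changes the sign of the second term in \eqref{detect}. Using $u$ copies of $X_r$ and $Y_r$ multiplies that term by $u$.

\subsection{Half-spin pairs}

We call $\cA,\cB$ a \emph{half-spin pair} if, for some linearly independent $\gamma_1,\dots,\gamma_{2m+2}$ with $m\geq1$, they consist of the vectors $\sum v_i\gamma_i$ with $\ep(v)=1$ and $\ep(v)=-1$ respectively. Here $g=4^m$. When $n=1$, the multisets $X_{d+1},Y_{d+1}$ form such a pair.

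\begin{lemma}\label{spin}
A half-spin pair satisfies $\Lambda^2(\cA)=\Lambda^2(\cB)$. For any two symmetric multisets of size $2g$, this equation is equivalent to $\chi_{(1,1)}(\cA)=\chi_{(1,1)}(\cB)$, and also to $\chi_\delta(\cA)=\chi_\delta(\cB)$.
\end{lemma}

\begin{proof}
The standard characters $P,P'$ of a half-spin pair satisfy $P\pm P'=\prod(e^{\gamma_i}\pm e^{-\gamma_i})$. Hence $P(x)^2-P'(x)^2=P(2x)-P'(2x)$, which is the first assertion. Next, $\chi_{(1,1)}=\Lambda^2-1$. Finally, the exponents in the Weyl numerator of $\chi_\delta$ are $2g-1,\dots,3,1$, so Vandermonde's formula gives
\[\chi_\delta(\cA)=\prod_{i<j}4\cosh\frac{a_i+a_j}2\cosh\frac{a_i-a_j}2 .\]
The Taylor coefficients of $\log\cosh$ in positive even degrees are nonzero. So this product determines, and is determined by, the power sums of the multiset $\{\pm a_i\pm a_j\}_{i<j}$. That multiset, with $g$ zeros added, consists of the weights of $\Lambda^2$.
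\end{proof}

\subsection{The last entries of a solution}

Write $R_\nu=R_0\oplus R_1\oplus\cdots$ for the decomposition of an irreducible representation of $Sp_{2h}$ under the centre of $GL_h$, which acts on $R_i$ with weight $|\nu|-2i$.

\begin{lemma}\label{casimir}
If $h\geq2$ and all nonzero $R_i$ have the same $\iota_2$, then $|\nu|\leq1$.
\end{lemma}

\begin{proof}
Evaluate $\chi_\nu$ at $(e^{z+y_1},\dots,e^{z+y_h})$, where $\sum y_i=0$. By hypothesis the value is $P(z)(1+Cp_2+O(y^3))$ with $C$ constant. Here $P$ is a polynomial in $\cosh z$ of degree $|\nu|$, and it takes the values $\pm\dim R_\nu$ where $\sinh z=0$.

Put $m_i=\nu_i+h+1-i$ and $N=\det(\sinh m_i(z+y_j))$. Up to a constant, $N$ is the product of $\chi_\nu$ with
\[\prod_{i<j}\sinh\frac{y_i-y_j}2\ \prod_{i\leq j}\sinh\Big(z+\frac{y_i+y_j}2\Big).\]
Let $D=h(h+1)/2$, $\tau=P\sinh^Dz$ and $\Delta=\prod_{i<j}(y_i-y_j)$. Since $\sum_{i\leq j}(y_i+y_j)^2=(h+2)p_2$, we obtain, again up to a constant,
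\[N=\Delta\,\tau(z)\Big(1+\Big(C'-\frac{h+2}{8\sinh^2z}\Big)p_2+O(y^3)\Big).\]
Now $N$ is an eigenfunction of the Laplacian $h^{-1}\partial_z^2+\nabla_y^2$. Also $\nabla_y^2\Delta=0$ and $\nabla_y^2(p_2\Delta)=2(h^2-1)\Delta$. Comparing coefficients of $\Delta$ gives
\begin{equation}\label{ode}
\tau''=W\tau,\qquad W=C''+\frac{D(D-1)}{\sinh^2z}.
\end{equation}

Letting $y\to0$ shows that $\tau$ is proportional to the Wronskian of the functions $f_i=\sinh m_iz$. By Crum's formula \cite{Cr}, for every $\xi$ the function $\psi={\rm Wr}(f_1,\dots,f_h,e^{\xi z})/{\rm Wr}(f_1,\dots,f_h)$ satisfies
\begin{equation}\label{crum}
\psi''=\big(\xi^2-2(\log\tau)''\big)\psi .
\end{equation}
Let $z_0$ be a zero of $P$, and put $t=z-z_0$. By \eqref{ode} it is a simple zero, and $\tau$ is proportional to $t+W(z_0)t^3/6+W'(z_0)t^4/12+\cdots$. Thus
\[-2(\log\tau)''=2t^{-2}-\tfrac23W(z_0)-W'(z_0)\,t+\cdots .\]
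The polynomial $e^{-\xi z}\psi$ in $\xi$ begins $\xi^h-(\tau'/\tau)\xi^{h-1}$. So for general $\xi$, the function $\psi$ is proportional to $t^{-1}+c_0+c_1t+c_2t^2+\cdots$. The coefficient of $t^{-2}$ in \eqref{crum} gives $c_0=0$, and the constant term then gives $W'(z_0)=0$. As $D>1$, this means $\cosh z_0=0$. Hence $P$, as a polynomial in $\cosh z$, has no root except possibly a simple one at $0$.
\end{proof}

Let $\lambda[h]$ denote the partition formed by the last $h$ entries of $\lambda$.

\begin{proposition}\label{tail}
Let $\lambda$ be a solution of order $d$. Then $|\lambda[2n]|\leq1$. For odd $r$ with $3\leq r\leq d$, the partition $\lambda[2^{r-1}n]$ is a solution of order $r$.
\end{proposition}

\begin{proof}
Let $2\leq r\leq d$ and $\nu=\lambda[2^{r-1}n]$. Apply \eqref{face} at $(0,x')$, with $x'$ a general point of the hyperplane $\sum x'_i=0$ in $\R^{d+1-r}$. Each block of positive height is a single fibre over $Q_{d+1-r}$. It involves $t_{r+1},\dots,t_{d+1}$ only through a monomial, which is the same on both sides. The block $Z_0$ is $\pm(z+X_r)$, where $z=t_{r+1}+\dots+t_{d+1}$. Hence
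\[\chi_\nu(\pm(z+X_r))\big/\chi_\nu(\pm(z+Y_r))\]
is independent of $z$. For $r=2$, \eqref{detect} shows that $R_\nu$ satisfies the hypothesis of Lemma \ref{casimir}. For odd $r$, the two multisets are $X_{r+1}$ and $Y_{r+1}$ in the variables $t_1,\dots,t_r,z$. The quotient is symmetric in these variables, so it is constant. Its value at the origin is $1$.
\end{proof}

\subsection{Solutions with few rows}

\begin{proposition}\label{few}
Let $\lambda\neq0$ be a solution of order $d$ with at most $3n$ rows. Then $n=1$, and either $\lambda=(1,1)$, or $d=3$ and $\lambda=(3,2,1)$.
\end{proposition}

\begin{proof}
We first show that $\nu=(\lambda_{2n+1},\dots,\lambda_{3n})$ has $|\nu|\leq1$. For $d=3$ this is Proposition \ref{tail}. For $d\geq5$, take leading parts at $(0,0,1,\dots,1,2,\dots,2)$, with $u=1$, $2$ or $3$ ones, and set $t_3=t_4=\dots=0$. Only the first two blocks contribute, and \eqref{detect} gives
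\[\iota_2\big(S_{(\lambda_1,\dots,\lambda_{2n})}(\C^{2n})\big)=u\,\iota_2\big(S_\nu(\C^{2un})\big).\]
By \eqref{index}, $h\,\iota_2(S_\nu(\C^h))=(|\nu|h^2+c_\nu h-|\nu|^2)/(h^2-1)$ with $c_\nu$ independent of $h$. This takes the same value at $h=2n,4n,6n$. So the numerator is proportional to $h^2-1$, and $|\nu|=|\nu|^2$.

By \eqref{lex}, $\sum_{i\leq n}(\lambda_i-\lambda_{i+n})=|\nu|$. Put $s=2n$ and $h=4n$. Writing repetitions as exponents, we find that $\lambda$ is one of
\[(M^s),\qquad(M^{s-1},M-1,1),\qquad(M+1,M^{s-1},1).\]
Let $V=\C^h$ and $U=S_\lambda(V)$. Leading parts at $(0,0,0,1,\dots,1)$ give $\iota_3(U)=0$. For the third shape, $\sum l_i^3=(h^2-4)(h^2-16)/4h^2$. It therefore requires $n=1$, and then it is also of the second shape. Put $\theta=0$ for the first shape and $\theta=1$ for the second.

Let $U_j$ be the representation of $GL_h$ with highest weight $(\lambda_1,\dots,\lambda_{h-1},-j)$, and let $q_j=\dim U_j/\dim U$. Suppose $d=3$. As $\lambda_h=0$, the second graded piece of $R_\lambda$ is $U\otimes{\rm Sym}^2V^*-U_2$. Its character agrees on $X_3$ and $Y_3$, so its $\iota_3$ vanishes:
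\begin{equation}\label{eq3}
-q_2\,\iota_3(U_2)=h+4 .
\end{equation}
Suppose $d\geq5$. Leading parts at $(0,0,0,0,1,\dots,1)$ give
\begin{equation}\label{gl}
S_\lambda(X_4)=S_\lambda(Y_4).
\end{equation}
Now $X_4$ is the union of $t_4+X_3$ and $-t_4-X_3$. By Pieri's rule, the coefficient of the second highest power of $e^{t_4}$ in \eqref{gl} is the character of $(U\otimes V^*-U_1)\otimes V^*$. Its $\iota_3$ vanishes, that is,
\begin{equation}\label{eq5}
q_1\big(1/h-\iota_3(U_1)\big)=2 .
\end{equation}

The numbers $l_i$ of $U$ are $\pm\frac{M+1}2,\pm\frac{M+3}2,\dots,\pm\frac{M+h-1}2$, the first pair being replaced by $\pm\frac{M-1}2$ if $\theta=1$. So $\sum l_i^2=(h^3-h)/12+Mh(M+h)/4-2M\theta$. Lowering the last entry by $j$ and translating back to sum zero, we find for $U_j$
\[-\sum l_i^3=\frac{j(h-2)(h+2j)\big(3Mh+2(h-1)(h+j)\big)}{4h^2}+\frac{6jM\theta}h .\]
Weyl's dimension formula gives
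\[q_j=\left(\frac{(s-1)(s+j)(M+s)(M+s+j-1)}{s(s+j-1)(M+s-1)(M+s+j)}\right)^{\theta}\ \prod_{i=0}^{j-1}\frac{(s+i)(M+2s+i)}{(1+i)(M+s+i)} .\]
Substitute these and \eqref{index} in \eqref{eq3} and \eqref{eq5}. After clearing denominators and cancelling positive factors, among them $M$, we obtain
\begin{align*}
d=3,\ \theta=0:&\quad 3sM^2+(5s+2)M=4s^3-2s^2-2s-2,\\
d=3,\ \theta=1:&\quad 3s^2M^2+(5s^2-6s+4)M=4s^4-2s^3+30s^2-10s-4,\\
d\geq5,\ \theta=0:&\quad 3sM=2s^2-2,\\
d\geq5,\ \theta=1:&\quad (s^2+1)\big(3sM^2+(s^2+2)M\big)=2s(s^4+8s^2-3).
\end{align*}
Each left side increases with $M>0$. Recall that $s$ is even, and write $M+1=su$.

In the first equation, reduction modulo $s$ gives $2u\in\Z$. The left side minus the right side is $s\big(3s^2u^2+(2-s)u-4s^2+2s\big)$. This is positive at $u=3/2$ and equals $-s(s-2)(s+1)$ at $u=1$. So $s=2$ and $M=1$.

In the second, $4u\in\Z$, and the difference is
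\[s\big(3s^3u^2+(4-6s-s^2)u-4s^3+2s^2-32s+16\big).\]
For $s\geq8$ this is negative at $u=1$ and positive at $u=5/4$. For $s=6$ and $s=4$ the equation reads $27M^2+37M=1442$ and $4M^2+5M=111$, neither of which has a positive integer solution. For $s=2$ it gives $M=3$.

The third equation forces $s\mid2$, so $s=2$ and $M=1$. The fourth forces $s^2+1\mid20$, so $s=2$ and $M=2$, that is, $\lambda=(2,1,1)$. But $\chi_{(2,1,1)}=\Lambda^2(\chi_{(1,1)})+\Lambda^2-P^2$, where $P$ is the standard character. On a half-spin pair the first two terms agree and the third does not. So $(2,1,1)$ is not a solution.
\end{proof}

\subsection{Solutions with many rows}

\begin{proposition}\label{many}
Let $\lambda$ be a solution of order $d\geq5$ with more than $g-3n$ rows. Then $n=1$ and $\lambda=\delta$.
\end{proposition}

\begin{proof}
By Proposition \ref{tail}, $\lambda[4n]$ is a nonzero solution of order $3$. By \eqref{range} it has at most $3n$ rows. So $n=1$, and $\lambda[4]$ is $(1,1,0,0)$ or $(3,2,1,0)$.

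Let $c_i$ be the $i$th entry of $\lambda$ counted from the end. Apply Lemma \ref{linear} to the solution $\lambda[16]$ of order $5$. At $x=(5,100,105,6,2)$ the positive heights begin $2,4,4,6,8,8$, and the others are distinct. The tied vertices are $(\pm(1,1,-1),w)$, with $w=(1,-1)$ and $w=(1,1)$. Perturbing $x_3$ in both directions and subtracting, we get $c_3-c_2=c_6-c_5$. At $x=(5,100,105,7,1)$ the heights begin $2,4,6,6,8,8$, and we get $c_4-c_3=c_6-c_5$. This excludes $(1,1,0,0)$.

Thus the last four entries of $\mu=\lambda-\delta$ vanish. Since $\delta$ is a solution by Lemma \ref{spin}, we have $\Phi_\mu=0$. Proposition \ref{walls}, with all masses $1$, and \eqref{lex} now give
\[\mu=(\mu_2+\mu_3,\mu_2,\mu_3,0,\dots,0).\]
Divide the identity of leading parts for $\lambda$ by that for $\delta$. All factors of \eqref{face} that do not involve the first three entries cancel.

At $(0,0,1,1,2,\dots,2)$ the remaining blocks have sizes $2$ and $4$. Passing from $\delta$ to $\lambda$ increases their $\iota_2$ by $(\mu_3^2+4\mu_3)/6$ and $(\mu_3^2+8\mu_3)/20$. By \eqref{detect} the first number is twice the second. Hence $\mu_3=0$ or $2$.

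At $(0,0,0,0,1,\dots,1)$ there remains a quotient of two alternants in eight variables, which has the same value at $X_4$ and $Y_4$. Let $U$ and $U_2$ be the representations of $GL_4$ with highest weights $(\lambda_1,\dots,\lambda_4)$ and $(\lambda_1,\lambda_2,\lambda_3,\lambda_4-2)$. Let $f,f_2$ be their characters, and put $\pi=\sum_{i\leq4} e^{-2y_i}$. Take the Laplace expansion of the alternants along the four variables $t_4+X_3$. The second term arises from exchanging the fourth and fifth exponents, which differ by $2$. So the quotient, divided by its leading term in $e^{t_4}$, is
\[1-e^{-4t_4}\,\pi\,(f_2/f-\pi)(X_3)+\cdots .\]
Hence $\pi(f_2/f-\pi)$ agrees on $X_3$ and $Y_3$, and its coefficient of $p_3/3!$ vanishes. The corresponding coefficient of $\pi$ is $-8$. Also $\iota_3(U)=0$, because $U$ is self-dual up to a twist. With $q=\dim U_2/\dim U$, we obtain $q\,(2-\iota_3(U_2))=16$.

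Put $u=2+\mu_3$ and $w=4+\mu_2$. Since $\lambda_2\geq\lambda_3$, we have $w>u$. The dimension formula and \eqref{index} give
\[q=\frac{(u+2)(w+2)(u+w+2)}{uw(u+w)},\qquad\iota_3(U_2)=-\frac{2(u+1)(w+1)}{15}.\]
For $u=2$ the equation becomes $(w+4)(w+6)=20w$, so $w=4$ or $6$. For $u=4$ it becomes $(w+2)(w+6)=16w$, so $w=6$. Hence $\mu=0$, or $\mu=2\kappa$ with $\kappa=(1,1)$ or $(2,1,1)$.

In the last two cases, Weyl's formula identifies $\chi_\lambda/\chi_\delta$ with the character of $SO_{2g+1}$ of highest weight $\kappa$, evaluated at the squares of the variables. Let $P$ be the standard character of $Sp_{2g}$ and $F=\Lambda^2P$. The two orthogonal characters are
\[F+P\qquad\text{and}\qquad\Lambda^2(F+P)-(F+P)=\Lambda^2F+(F-1)P.\]
On a half-spin pair $F$ agrees and $P$ does not, so neither of these agrees. Therefore $\mu=0$.
\end{proof}

\subsection{Exterior powers}

\begin{proposition}\label{exterior}
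If $1\leq k\leq g$ and $\Lambda^k(X_{d+1})=\Lambda^k(Y_{d+1})$, then $n=1$ and $k=2$.
\end{proposition}

\begin{proof}
The highest weight is $\lambda=(1^k)$. In the ordering used for \eqref{lex}, $\Phi_\lambda$ vanishes only if $2n\mid k$. By \eqref{range}, $k=2n$ or $k=g-2n$, and for $d=3$ these coincide. For $x$ near $(1,\dots,1)$, the sum of $\ep$ over the vertices of positive height is $\pm\binom{d-1}{(d-1)/2}$. If $d\geq5$, omitting two vertices cannot make this zero. So $k=2n$ in all cases.

Now \eqref{gl} holds for $\lambda=(1^{2n})$, by hypothesis if $d=3$ and by taking leading parts if $d\geq5$. It implies \eqref{eq5} with $\theta=0$ and $M=1$. This reads $3s=2s^2-2$, so $s=2n=2$.
\end{proof}

\subsection{The classification}

Call $R$ \emph{exceptional} if $g=4^m$ with $m\geq1$ and $R$ is one of $R_{(1,1)}$, $R_\delta$, $\Lambda^2$, $\Lambda^{2g-2}$.

\begin{theorem}\label{classification}
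Let $R$ be $R_\lambda$ with $\lambda\neq0$, or $\Lambda^k$ with $0<k<2g$, and let $\chi$ be its character. Let $\cA\neq\cB$ be a cubical pair. Then $\chi(\cA)=\chi(\cB)$ if and only if $R$ is exceptional and $\cA,\cB$ is a half-spin pair.
\end{theorem}

\begin{proof}
We have $\Lambda^k\simeq\Lambda^{2g-k}$ on $Sp_{2g}$. Sufficiency is Lemma \ref{spin}. Conversely, Theorem \ref{uniform} and Propositions \ref{few}, \ref{many} and \ref{exterior} show that $n=1$ and that $R$ is exceptional. By Lemma \ref{spin}, $\Lambda^2(\cA)=\Lambda^2(\cB)$.

The projection to $Q_{d+1}$ maps $\cA$ bijectively onto the vertices of one sign, and $\cB$ onto the others. Let $w(v)\in E$ be the weight above $v$. The two diagonals of a square face are the only pairs of vertices with their common sum. One belongs to $\cA$ and the other to $\cB$, so $w$ has the same sum on both. Thus all mixed second differences of $w$ vanish, and $w$ is affine. As $w(-v)=-w(v)$, we have $w(v)=\sum v_i\gamma_i$. The $\gamma_i$ project to the standard basis, so they are independent.
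\end{proof}

\section{Applications to abelian varieties}

\begin{theorem}\label{main}
Let $R$ be an irreducible representation of $GSp_{2g}$ of dimension greater than one, or $\Lambda^k$ with $0<k<2g$. Assume that $R$ is not exceptional. Two abelian varieties $A,B$ of dimension $g$ are geometrically isogenous in each of the following cases.

a) They are defined over a number field, and the Frobenius traces of $R(A)$ and $R(B)$ agree on a set of places of upper density greater than $1-1/c$. Here $c$ is the number of connected components of the Zariski closure of the image of $R\circ\rho_A$.

b) They are defined over $\C$, and the rational Hodge structures $R(A)$ and $R(B)$ are isomorphic.

c) They are ordinary and defined over a finite field ${\mathbb F}_q$, and Frobenius has the same characteristic polynomial on $R(A)$ and $R(B)$.
\end{theorem}

\begin{proof}
In a) and b), $R(A)$ and $R(B)$ are isomorphic $G$-modules; in a) this follows from Theorem \ref{smo}. Restricting to $T_1$ gives $\chi(\cA)=\chi(\cB)$. By Lemma \ref{cubical} and Theorem \ref{classification}, $\cA=\cB$, and Theorem \ref{pink} applies.

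In c), let $\cA,\cB$ consist of the Frobenius eigenvalues divided by $\sqrt q$, and let $E$ be their span in $\bar\Q^*\otimes\R$. These numbers have absolute value $1$ at all places not dividing $q$. By Kronecker's theorem, the valuations at the places dividing $q$ therefore span $E^*$. Normalize them to take the value $2$ on $q$. As $A$ and $B$ are ordinary, they take the values $\pm1$ on $\cA\cup\cB$. Theorem \ref{classification} shows that the eigenvalues of $A$ and $B$ agree up to roots of unity, and we conclude by Tate's theorem \cite{Ta}.
\end{proof}

\begin{theorem}\label{sharp}
Let $g=4^m$ with $m\geq1$, and let $R$ be exceptional.

a) Let $A,B$ be of dimension $g$ over $\C$ or a number field, and not geometrically isogenous. Then $R(A)\simeq R(B)$, as Hodge structures or as representations of some open subgroup of $G_K$ respectively, if and only if the weights of $A,B$ form a half-spin pair.

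b) For every $m\geq1$, such pairs exist over number fields and over $\C$.
\end{theorem}

\begin{proof}
The isomorphism in a) amounts to an isomorphism of $G$-modules. The scalars act on both sides by the same character, so it is equivalent to $\chi(\cA)=\chi(\cB)$. Now apply Theorem \ref{classification}.

For b), take a totally real field $F$ of degree $2m+2$, and index the coordinates of $Q_{2m+2}$ by its embeddings. Let $\sigma\in G_\Q$ act by permuting the coordinates and multiplying all of them by $\sigma(\sqrt{-1})/\sqrt{-1}$. This preserves $\ep$, and every complex conjugation acts by $v\mapsto-v$. So the sets $\ep=1$ and $\ep=-1$ are the sets of embeddings of two CM algebras of degree $2\cdot4^m$. On each, the condition $v_1=1$ defines a CM type. Let $A,B$ be abelian varieties of these types, defined over a number field.

The Mumford--Tate group of $A\times B$ is the torus generated by the Galois conjugates of the cocharacter $v\mapsto(1+v_1)/2$. So the coordinate functions $v_i$ form a basis of the cocharacter space of $T_1$, and the weights form a half-spin pair. The $\ell$-adic weights are the same, since the Mumford--Tate conjecture holds for CM varieties \cite{Po}.
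\end{proof}

\begin{example}
Take $F=\Q(\sqrt2,\sqrt3)$. The set $\ep=1$ splits into four orbits. So $A$ is isogenous to a product of elliptic curves with complex multiplication by $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$, $\Q(\sqrt{-3})$ and $\Q(\sqrt{-6})$. The set $\ep=-1$ is a single orbit of distinct weights. So $B$ is a simple fourfold, with complex multiplication by $\Q(\zeta_{24})$. Yet $H^2(A,\Q)$ and $H^2(B,\Q)$ are isomorphic Hodge structures.
\end{example}

Finally, using Theorem \ref{uniform} in place of Theorem \ref{classification} in the proof of Theorem \ref{main}, we obtain a result for reducible representations.

\begin{corollary}\label{general}
Let $R$ be a representation of $GSp_{2g}$ having a highest weight, with $k\geq1$ rows. Parts a) and b) of Theorem \ref{main} hold for $R$, unless $g=4^mn$ for some $m,n\geq1$ with $n<k\leq3n$ or $n\leq g-k<3n$. In particular, if $4\nmid g$, they hold for every irreducible representation of $GL_{2g}$ of dimension greater than one, and for $H^i(A^r)$ with $0<i<2gr$.
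\end{corollary}

\end{document}
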